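# Scheduling on Uniform Machines in the High-Multiplicity Setting: Two and Three Job Types

Claude

*Autonomous unpublished manuscript*

## Abstract

Makespan, norms of the load vector, and total weighted completion time are the standard objectives of parallel machine scheduling. We ask how many job types make them hard when job multiplicities are written in binary. On uniform machines, Koutecký and Zink proved NP-hardness with six types for makespan and for the $\ell_2$ norm, and left weighted completion time open. We determine all three thresholds. Makespan is NP-hard with three job types. Total weighted completion time, and the $\ell_r$ norm for every fixed rational $r>1$, are NP-hard with two job types. Unless $\mathsf P=\mathsf{NP}$, none of these bounds can be lowered, even on unrelated machines. For unary input, we show that weighted completion time on uniform machines and Cutting Stock are W[1]-hard in the number of types. We complement these results with an FPTAS for all three objectives on unrelated machines, for every fixed number of job types and with binary job and machine multiplicities.

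## 1 Introduction

Parallel machine scheduling asks for an assignment of indivisible jobs to machines that keeps some measure of delay small. The classical machine models form a hierarchy. *Identical* machines all need the same time for a job, *uniform* machines differ only in speed, and *unrelated* machines have arbitrary processing times. Three objectives dominate the literature. The *makespan* looks only at the busiest machine. The *$\ell_r$ norm* of the loads interpolates between total work and makespan. The *total weighted completion time* measures the delay experienced by the jobs.

All these problems are NP-hard in general. In batch production and cutting, however, a workload often consists of many copies of a small number $k$ of *job types*. If the multiplicities are written in binary, the number $n$ of jobs may be exponential in the input length, and the natural $n^{O(k)}$ dynamic program is no longer polynomial. On identical machines, makespan can nevertheless be minimized in polynomial time for every fixed $k$ [8].

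Koutecký and Zink [15] showed that different speeds destroy this property: on uniform machines, makespan and the $\ell_2$ norm are NP-hard with six job types. On unrelated machines, they obtained hardness with four types for makespan and seven for weighted completion time. The smallest hard values of $k$ remained unknown. For weighted completion time on uniform machines, both NP-hardness for fixed $k$ and W[1]-hardness in $k$ were left open.

We resolve these questions with the following results.

- On uniform machines, makespan is NP-hard with three job types. Weighted completion time and the $\ell_r$ norm, for every fixed rational $r>1$, are NP-hard with two job types.
- With unary input, weighted completion time on uniform machines is W[1]-hard in the number of job types. The same holds for Cutting Stock and the number of item types.
- For every fixed $k$, all three objectives admit an FPTAS on unrelated machines, even when machine multiplicities are also written in binary.

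Classical algorithms solve the cases below our thresholds, as recalled in Section 5.5. Table 1 gives the resulting classification.

| Job types | Makespan | $\ell_r$ norm, $1<r<\infty$ | Weighted completion time |
|---|---|---|---|
| $1$ | Polynomial [17] | Polynomial [6] | Polynomial [6] |
| $2$ | Polynomial [17] | NP-hard [here] | NP-hard [here] |
| $\ge3$ | NP-hard [here] | NP-hard [here] | NP-hard [here] |
| Previous hardness bound on uniform machines [15] | $6$ | $6$, for $r=2$ | Open |

*Table 1: Complexity of computing an optimal schedule with binary job multiplicities. The first three rows hold for both uniform and unrelated machines.*

The NP-hardness proofs build on a price argument that Nguyen and Elbassioni [18] developed for fair division. Prices on the item types force every agent to take a bundle that is optimal at those prices, and each agent has exactly two such bundles. The binary choices then encode a partition problem. The agents in [18] have individual valuations, with two free coefficients each in the two-type reduction. A uniform machine has only one parameter, its speed. For makespan, we keep their prices and find a single perturbation of the job sizes that serves all machines. For the other objectives, we replace the missing parameter by an integer, the number of long jobs that the machine carries.

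## 2 Related Work

High-multiplicity scheduling was studied by Hochbaum and Shamir [9] and, on parallel machines, by Clifford and Posner [2]. McCormick, Smallwood, and Spieksma [17] solved makespan minimization with two job types, including the case of unrelated machines. Goemans and Rothvoss [8] handled any fixed numbers of job and machine types. Recently, Koana and Kumabe [14] proved that high-multiplicity bin packing is fixed-parameter tractable in $k$. Jansen, Ohnesorge, and Schumacher [12] improved the running time to $2^{2^{O(k)}}|I|^{O(1)}$ and allowed convex costs. These algorithms for general $k$ require few machine types, whereas our hard instances have many distinct speeds.

Knop and Koutecký [13] used $n$-fold integer programming to treat small processing times. Koutecký and Zink [15] gave polynomial algorithms for fixed $k$ when either the sizes or the multiplicities are unary, so NP-hardness for fixed $k$ can only be weak. They also proved that makespan on uniform machines is W[1]-hard in $k$ with unary input, and that Cutting Stock is NP-hard with eight item types in binary encoding.

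Nguyen and Elbassioni [18] proved that maximizing $p$-mean welfare is NP-hard with two item types for fixed rational $p<1$, $p\ne0$, and with three item types for Nash and egalitarian welfare. Their egalitarian instances have a utility matrix of rank two. Uniform machines correspond to rank one, which their results do not cover. They also gave an FPTAS for a fixed number of item types. Its two structural lemmas are the starting point of Section 5.

For explicitly listed jobs, uniform machines admit a PTAS for each of our objectives [1, 5, 10]. On unrelated machines, makespan can be approximated within $2$, and approximation below $3/2$ is NP-hard [16]. An EPTAS exists for a fixed number of machine types [11].

## 3 Scheduling Setting and Notation

Write $[m]:=\{1,\dots,m\}$. There are $m$ machines and $k$ job types. Type $j$ has multiplicity $n_j$ and weight $w_j\ge0$. Put $\mathbf n:=(n_1,\dots,n_k)$ and $n:=\sum_j n_j$. A job of type $j$ takes time $p_{ij}>0$ on machine $i$. On uniform machines, $p_{ij}=p_j/s_i$ for a *size* $p_j$ and a *speed* $s_i$. All data are rational and binary unless stated otherwise.

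A *configuration* is a vector $z\in\mathbb Z_{\ge0}^k$. A *schedule* assigns a configuration $z^i$ to each machine $i$, with $\sum_i z^i=\mathbf n$. The *load* of $z$ on machine $i$ is $\Lambda_i(z):=\sum_j p_{ij}z_j$. Each objective is expressed through machine costs $\phi_i$.

- The makespan is $\max_i\phi_i(z^i)$, with $\phi_i:=\Lambda_i$.
- For the $\ell_r$ norm, with $r>1$ a fixed rational, we minimize $\sum_i\phi_i(z^i)$, with $\phi_i:=\Lambda_i^r$. Decision thresholds refer to this sum.
- For weighted completion time, each machine orders its jobs by nonincreasing $w_j/p_{ij}$ [19]. The objective is $\sum_i\phi_i(z^i)$, with

$$
\phi_i(z):=\frac12\sum_{j,j'}p_{ij}p_{ij'}\min\Big\{\frac{w_j}{p_{ij}},\frac{w_{j'}}{p_{ij'}}\Big\}z_jz_{j'}+\frac12\sum_jw_jp_{ij}z_j. \tag{1}
$$

We call the last two the *sum objectives*. On a uniform machine with $w_j=p_j$, formula (1) becomes

$$
\phi_i(z)=\frac1{2s_i}\Big(\big(\textstyle\sum_jp_jz_j\big)^2+\sum_jp_j^2z_j\Big). \tag{2}
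$$

Each $\phi_i$ is nonnegative, nondecreasing, and convex on $\mathbb R_{\ge0}^k$. For (1), convexity follows from $\min\{\alpha,\beta\}=\int_0^\infty\mathbf 1[\alpha>u]\,\mathbf 1[\beta>u]\,du$, which writes the quadratic part as an integral of squares. Moreover,

$$
\phi_i(\alpha z)\le\alpha^d\phi_i(z)\qquad(\alpha\ge1), \tag{3}
$$

where $d$ is $1$, $r$, and $2$ for the three objectives, respectively.

Our hardness results use explicitly listed machines. The FPTAS also accepts the *compact model*, in which each machine type is listed once with a binary multiplicity. It returns a *compressed schedule*, which states how many machines of each type receive each configuration used.

## 4 Hardness Results

We first treat a fixed number of job types, with one construction for makespan and another for both sum objectives. We then turn to unary input with the number of types as a parameter.

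**Theorem 1 (Hardness with few job types).** *On uniform machines, minimizing the makespan is NP-hard with three job types. Minimizing either sum objective is NP-hard with two job types. These statements hold for computing an optimal schedule and for comparing the optimum with a rational threshold.*

*Proof.* Combine Theorems 2 and 3 below. ∎

Both reductions start from **Balanced Partition**, which is NP-hard [7, problem SP12]. The input consists of positive integers $b_1,\dots,b_m$, where $m=2t$ and $\sum_ib_i=2B$ for integers $t,B$. The question is whether some $I\subseteq[m]$ satisfies $|I|=t$ and $\sum_{i\in I}b_i=B$.

We create one machine for each $b_i$ and prescribe two configurations $P_i,Q_i$ for it. A schedule is *canonical* if every machine receives one of its two prescribed configurations.

**Lemma 1 (Canonical schedules).** *Suppose that $P_i-Q_i=u+b_iv$ for all $i$, where $u,v\in\mathbb Z^k$ are linearly independent. Then*

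$$
\mathbf n:=\frac12\sum_i(P_i+Q_i) \tag{4}
$$

*is integral. With these multiplicities, a canonical schedule exists if and only if the Balanced Partition instance has a solution.*

*Proof.* We have $\mathbf n=\sum_iQ_i+tu+Bv$. Giving $P_i$ to the machines in $I$ and $Q_i$ to the others uses the jobs $\sum_iQ_i+|I|u+(\sum_{i\in I}b_i)v$. By independence, this equals $\mathbf n$ exactly when $I$ is a solution. ∎

### 4.1 Three job types and makespan

The prices and the two configurations below come from the egalitarian reduction in [18]. There, a perturbation depending on the agent removes the unwanted bundles. We use one perturbation for all machines and let the speeds do the rest.

**Theorem 2 (Makespan hardness with three job types).** *Deciding whether jobs of three types can be scheduled on $m$ uniform machines with makespan at most $1$ is NP-hard. This holds with integer sizes and speeds, even if the ratio of any two speeds is at most $1+2^{-m}$.*

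*Proof.* Put

$$
M:=2^{m+3}B,\qquad D:=2B+1,\qquad c:=(M,\;M+1,\;2M+3),\qquad h_i:=M(M+1-b_i).
$$

We regard $c$ as a price vector and $h_i$ as the budget of machine $i$. The sizes and speeds are

$$
p:=Dc+(0,0,1),\qquad s_i:=Dh_i+b_i.
$$

All speeds lie between $DM(M+1-2B)$ and $DM(M+1)$, which gives the stated ratio. Prescribe

$$
P_i:=(M+1-b_i,\,0,\,0),\qquad Q_i:=(0,\,M-3b_i,\,b_i),
$$

and define $\mathbf n$ by (4). Lemma 1 applies with $u=(M+1,-M,0)$ and $v=(-1,3,-1)$. All numbers have polynomial encoding length.

Direct calculation gives $c\cdot P_i=c\cdot Q_i=h_i$. Hence $p\cdot P_i\le p\cdot Q_i=s_i$, and every canonical schedule has makespan at most $1$. It remains to prove the converse.

**Every budget is exhausted.** Consider a schedule of makespan at most $1$. The configuration $z$ of machine $i$ satisfies

$$
D\,(c\cdot z)+z_3\le Dh_i+b_i<D(h_i+1). \tag{5}
$$

Thus $c\cdot z\le h_i$. By (4), the total price of the jobs is $c\cdot\mathbf n=\sum_ih_i$. Therefore $c\cdot z=h_i$ on every machine, and (5) gives $z_3\le b_i$.

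**Only the prescribed configurations remain.** The equation $c\cdot z=h_i$ reads

$$
M(z_1+z_2+2z_3)+(z_2+3z_3)=M(M+1-b_i).
$$

Hence $z_2+3z_3=\kappa M$ for an integer $\kappa\ge0$, and

$$
z_1=(M+1)(1-\kappa)-(b_i-z_3).
$$

Since $z_1\ge0$ and $z_3\le b_i$, we have $\kappa\le1$. If $\kappa=0$, then $z_2=z_3=0$ and $z=P_i$. If $\kappa=1$, then $z_3=b_i$ and $z_1=0$, so $z=Q_i$. The schedule is canonical, and Lemma 1 completes the proof. ∎

**Corollary 1.** *Maximizing the minimum load on uniform machines is NP-hard with three job types.*

*Proof.* Use $p:=Dc-(0,0,1)$ and $s_i:=Dh_i-b_i$, and ask for all loads to be at least $1$. Canonical schedules qualify. Conversely, $D(c\cdot z)-z_3\ge Dh_i-b_i$ implies $c\cdot z\ge h_i$. Summing gives equality on every machine, and hence $z_3\le b_i$. The remaining argument is unchanged. ∎

In the language of [18], this lowers the rank of the hard egalitarian instances from two to one.

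### 4.2 Two job types and the sum objectives

We use *short* jobs of size $1$ and *long* jobs of size $M$, with weights equal to sizes. Put $L(z):=z_1+Mz_2$. Under either sum objective, a machine of speed $s$ has cost $\psi(z)/\sigma$, where

$$
\begin{aligned}
\psi(z)&=L(z)^r, & \sigma&=s^r &&\text{for the $\ell_r$ norm},\\
\psi(z)&=L(z)^2+z_1+M^2z_2, & \sigma&=2s &&\text{for weighted completion time.}
\end{aligned}
$$

The price of a configuration is $\lambda(z):=L(z)-\rho z_1$. The discount $\rho>0$ is the same for all machines. Say that a pair $(y,\sigma)$ *realizes* an integer $b$ if the *reduced cost*

$$
G(z):=\psi(z)-\sigma\lambda(z)\qquad(z\in\mathbb Z_{\ge0}^2)
$$

takes the same value at $(M-b,\,y)$ and $(0,\,y+1)$, and is at least $M^{-6}$ larger everywhere else.

The speed alone can create a tie between two configurations, but it cannot also determine which two are tied. We obtain this second degree of freedom from $y$. A more heavily loaded machine gives up its short jobs sooner in favor of another long job, and a choice of $y$ quadratic in $b$ places the switch at exactly $M-b$ short jobs.

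The next three lemmas make this precise. In each, $M$ and $b$ are integers with $1\le b\le M/2$, and we write $a:=M-b$ and $L_0:=My+a$. The proofs are in Appendix A.

**Lemma 2 (Two minimizers).** *Let $y\ge1$ be an integer, let $g:[0,\infty)\to\mathbb R$ be convex, and let $\pi\ge\delta>0$. Suppose that*

$$
g(L_0+b)-g(L_0)=\pi a,\qquad g(L_0\pm1)-g(L_0)\pm\pi\ge\delta. \tag{6}
$$

*Then $g(L(z))+\pi z_1$ takes the same value at $(a,y)$ and $(0,y+1)$. At every other $z\in\mathbb Z_{\ge0}^2$, it is at least $\delta$ larger.*

**Lemma 3 (Speeds for norms).** *For every $r>1$ there is an integer $M_r$ such that the following holds for $M\ge M_r$. Put*

$$
\rho:=\frac{r-1}{2M^4+r-1},\qquad y:=M^2b^2,\qquad \sigma:=\frac{(L_0+b)^r-L_0^r}{b+\rho a}.
$$

*Then $\sigma\ge1$, and $(y,\sigma)$ realizes $b$ for the $\ell_r$ norm.*

**Lemma 4 (Speeds for weighted completion time).** *Put*

$$
\rho:=\frac1{2M^2+1},\qquad y:=b^2+M(M-1),\qquad \theta:=\frac{2a+1}{2Mb+1},
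$$

$$
\pi:=\frac{b^2+b\theta}{M},\qquad \sigma:=2L_0+M+\pi-\theta.
$$

*Then $\sigma\ge1$, and $(y,\sigma)$ realizes $b$ for weighted completion time.*

**Theorem 3 (Hardness with two job types).** *For either sum objective on uniform machines, computing an optimal schedule and comparing the optimum with a rational threshold are NP-hard with two job types. One type may be required to have size $1$, and weights may be required to equal sizes.*

*Proof.* Let $M:=\max\{4B,M_r\}$ for the $\ell_r$ norm, and $M:=4B$ for weighted completion time. Then $b_i\le M/2$ for all $i$. Lemma 3 or Lemma 4 supplies pairs $(y_i,\sigma_i)$ realizing the numbers $b_i$, all with the same price function $\lambda$. Let $G_i$ be the corresponding reduced costs. Prescribe

$$
P_i:=(M-b_i,\,y_i),\qquad Q_i:=(0,\,y_i+1),
$$

and define $\mathbf n$ by (4). Lemma 1 applies with $u=(M,-1)$ and $v=(-1,0)$.

**Ideal speeds.** First give machine $i$ the speed corresponding exactly to $\sigma_i$. Since $\lambda$ is linear, every schedule has cost

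$$
\sum_i\frac{\psi(z^i)}{\sigma_i}=\lambda(\mathbf n)+\sum_i\frac{G_i(z^i)}{\sigma_i}.
$$

Put

$$
\Phi^*:=\lambda(\mathbf n)+\sum_i\frac{G_i(P_i)}{\sigma_i},\qquad \gamma:=\frac{M^{-6}}{\max_i\sigma_i}.
$$

Every canonical schedule costs exactly $\Phi^*$. Every other schedule costs at least $\Phi^*+\gamma$.

**Rational speeds.** For weighted completion time, the ideal speeds are already rational. For the $\ell_r$ norm, choose rational speeds $s_i$ with

$$
\Big|\frac{\sigma_i}{s_i^r}-1\Big|\le\frac{\gamma}{4m\,\psi(\mathbf n)}.
$$

Since $\sigma_i\ge1$ and $\psi(z^i)\le\psi(\mathbf n)$, this changes the cost of every schedule by at most $\gamma/4$.

Choose a rational $\tau$ within $\gamma/8$ of $\Phi^*+\gamma/2$. Canonical schedules cost less than $\tau$, and all other schedules cost more. By Lemma 1, the optimum is at most $\tau$ exactly for yes-instances. An optimal schedule also decides the instance, since it is canonical whenever a canonical schedule exists.

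**Encoding length.** The quantities $\sigma_i$, $1/\gamma$, and $\psi(\mathbf n)$ are at most $(mM)^{O(1)}$, with constants depending on $r$. Thus $O(\log(mM))$ bits of precision suffice for the speeds and the threshold. Only arithmetic operations and powers with fixed rational exponents occur, and such powers can be approximated to this precision by bisection. The reduction runs in polynomial time. ∎

### 4.3 Unary input and an unrestricted number of job types

We use the following result [15, Theorem 5]: deciding whether a given makespan is achievable on uniform machines is W[1]-hard in $k$, even with unary integer sizes, unary multiplicities, and unary speeds. To transfer it, we add one very large job per machine. These jobs make the speeds almost equal, so that the second term of (2) hardly depends on the schedule.

**Theorem 4 (Weighted completion time with unary input).** *Minimizing weighted completion time on uniform machines is W[1]-hard in $k$, even if sizes, weights, multiplicities, and speeds are unary integers.*

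*Proof.* Take a makespan instance with total size $P\ge1$ and threshold $\tau$. Put $c_i:=\min\{P,\lfloor\tau s_i\rfloor\}$ and $V:=\sum_ic_i$. If $V<P$, the answer is no. Otherwise, add $V-P$ jobs of size $1$. The original instance is a yes-instance exactly when the jobs can now be distributed with total size $c_i$ on every machine $i$.

Let $Z\le V^2$ be the sum of the squared sizes of these jobs, and put $\Omega:=V^3+(m+4)V$. Add $m$ *ballast* jobs of size $\Omega$. Use the speeds $\hat s_i:=\Omega+c_i$ and weights equal to sizes. There are at most $k+2$ types, and all these numbers are polynomially bounded.

Given a schedule, let $L_i$ be the total size on machine $i$. Let $e_i$ be its number of ballast jobs and $Z_i$ the sum of the squared sizes of its other jobs. Since $\sum_iL_i=\sum_i\hat s_i$, formula (2) shows that twice the objective equals $\sum_i\hat s_i+E$, where

$$
E:=\sum_i\frac{(L_i-\hat s_i)^2+e_i\Omega^2+Z_i}{\hat s_i}.
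$$

Put $U:=\sum_i\Omega^2/\hat s_i\le m\Omega$. We claim that $E\le U+Z/\Omega$ is achievable exactly for yes-instances.

For a yes-instance, add one ballast job to each machine of an exact distribution. Then $L_i=\hat s_i$ for all $i$, and the bound holds.

Conversely, suppose that some machine has no ballast job. Its total size is at most $V$, so

$$
E\ge\frac{(\Omega-V)^2}{\Omega+V}+\frac{m\Omega^2}{\Omega+V}\ge(\Omega-3V)+m(\Omega-V)\ge U+1>U+\frac Z\Omega.
$$

Hence a schedule meeting the bound has $e_i=1$ for all $i$. If some $L_i$ differed from $\hat s_i$, we would obtain

$$
E\ge U+\frac{Z+1}{\Omega+V}>U+\frac Z\Omega,
$$

because $\Omega>ZV$. Removing the ballast therefore leaves an exact distribution. ∎

In **Cutting Stock**, items of $k$ types must be packed into bins at minimum total cost. Each bin type has a capacity and a cost, and is available in unlimited supply. With binary input, one item type already gives the NP-hard unbounded knapsack problem. With unary input, a price argument applies again.

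**Theorem 5 (Cutting Stock with unary input).** *Cutting Stock is W[1]-hard in the number of item types, even if all numbers are unary and the cost of each bin equals its capacity.*

*Proof.* We reduce from Multicolored Clique, which is W[1]-hard [3]. The graph has $\kappa\ge3$ vertex classes, each identified with $[N]$. We seek a clique with one vertex from each class.

**Items and bundles.** For each ordered pair $(i,j)$ of distinct classes, create $N$ items of a type $\alpha_{i,j}$. For each unordered pair, create one *marker* item of its own type. The number $k$ of types is $O(\kappa^2)$.

For each $i$, fix a cyclic permutation $\nu_i$ of $[\kappa]\setminus\{i\}$. The *bundle* of an edge between vertex $u$ of class $i$ and vertex $v$ of class $j$ consists of

- the marker of $\{i,j\}$;
- $u$ items of type $\alpha_{i,j}$ and $N-u$ items of type $\alpha_{i,\nu_i(j)}$;
- $v$ items of type $\alpha_{j,i}$ and $N-v$ items of type $\alpha_{j,\nu_j(i)}$.

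A partition of the items into bundles selects one edge per pair of classes, because of the markers. Let $u_{i,j}$ be the endpoint in class $i$ of the edge selected for $\{i,j\}$. The supply of $\alpha_{i,\nu_i(j)}$ is used exactly if and only if $u_{i,\nu_i(j)}=u_{i,j}$. As $\nu_i$ is cyclic, a partition into bundles exists exactly when the clique does.

**Sizes.** The bundles of one pair of classes involve five types, and each type is involved in at most two pairs. Greedy coloring with the colors $0,\dots,8$ therefore gives distinct colors to the five types of every pair. Number the types $1,\dots,k$ and put $\Theta:=k^3N+1$. Type $x$ of color $c$ receives the size

$$
\Theta^{3c}(1+x\Theta+x^2\Theta^2).
$$

For each edge, create a bin type whose capacity and cost equal the size of its bundle. The budget is the total size of all items. All numbers are polynomially bounded.

**Every bin holds its bundle.** A partition into bundles meets the budget. Conversely, meeting the budget forces every bin to be full.

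There are at most $kN$ items, so adding their sizes in base $\Theta$ produces no carries. For each color, the contents of a full bin therefore agree with its bundle in the number of items, the sum of their type numbers, and the sum of the squares of those numbers. The bundle contains at most one type $x$ of that color. If it contains none, neither does the bin. Otherwise the three equalities give $\sum(x'-x)^2=0$, where $x'$ ranges over the type numbers of the bin's items of that color. Hence the bin holds exactly its bundle. ∎

## 5 An FPTAS for a Fixed Number of Job Types

We now allow unrelated machines in the compact model. Let $|I|$ be the input length.

**Theorem 6.** *For each of the three objectives and every $\varepsilon\in(0,1)$, a compressed schedule of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed in time $(2^k|I|/\varepsilon)^{O(k)}$. In particular, there is an FPTAS for every fixed $k$.*

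### 5.1 Algorithmic overview

As in [18], we group the machines into polynomially many blocks whose sizes are powers of two, and give all machines of a block the same configuration. We then solve a covering problem over the blocks. Small job counts are summed exactly by passing carries from smaller to larger blocks. Large job counts are summed approximately and increased slightly at the end. Since every large count can absorb such an increase, the anchor blocks of [18] are not needed.

### 5.2 Sparse schedules and blocks

The first lemma adapts the parity argument of [4, 18]. The second is due to Nguyen and Elbassioni [18], and we include its short proof.

**Lemma 5.** *Some optimal schedule uses at most $2^k$ distinct configurations on each machine type.*

*Proof.* Among the optimal schedules, choose one minimizing $\sum_i\|z^i\|_2^2$. Suppose that two machines of one type have distinct configurations that are congruent modulo $2$. Replace both by their integral midpoint. By convexity, neither the sum nor the maximum of their costs increases, while the sum of squared norms decreases. This is a contradiction, so each parity class contains at most one configuration. ∎

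**Lemma 6 ([18]).** *Given integers $N\ge1$ and $s\ge2$, one can split $N$ into $O(s(1+\log N))$ powers of two, in time polynomial in $s$ and $\log N$, with the following property. Whenever $N=N_1+\dots+N_s$ for nonnegative integers $N_i$, the parts can be divided into groups with sums $N_1,\dots,N_s$.*

*Proof.* If $N<s$, use $N$ ones. Otherwise, take $e\in\{s-1,s\}$ with $e\equiv N\pmod2$. Use $e$ ones together with the doubled parts for $(N-e)/2$.

The number of odd $N_i$ is at most $e$ and has the same parity as $e$. Assign a one to each odd $N_i$. Assign the remaining ones in pairs, without exceeding any $N_i$, which is possible because $e\le N$. All remainders are now even, and induction applies to their halves. ∎

Apply Lemma 6, with $s=2^k$, to the multiplicity of each machine type. This yields $H=O(2^k|I|)$ *blocks*. Order their sizes as $\beta_1\le\dots\le\beta_H$, and let $\phi_h$ be the cost function of a machine in block $h$. By Lemmas 5 and 6, some optimal schedule assigns a single configuration $z^*_h$ to all machines of each block $h$.

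### 5.3 Guesses and the dynamic program

Put $T:=\lceil12d/\varepsilon\rceil$, with $d$ as in (3). For each job type $j$, let

$$
F_j:=\sum_{h:\,z^*_{hj}\ge T}\beta_hz^*_{hj}.
$$

We guess an integer $\hat F_j$ with $F_j\le\hat F_j\le(1+1/T)F_j$. It suffices to try $0$ and the numbers $\lfloor(1+1/T)^\ell\rfloor$ up to $2n$. Put $\Delta_j:=\hat F_j/(HT)$.

For each block $h$ and job type $j$, choose one of the following options.

- A *fine* option is a count $z_{hj}\in\{0,\dots,T-1\}$.
- A *coarse* option, available if $\hat F_j>0$, is an integer $u_{hj}\in\{0,\dots,HT\}$. It gives the count $z_{hj}:=\max\{T,\lceil u_{hj}\Delta_j/\beta_h\rceil\}$.

A choice of options is *admissible* if, for every $j$,

$$
\sum_{h\text{ fine}}\beta_hz_{hj}\ge n_j-\hat F_j, \tag{7}
$$

$$
\sum_{h\text{ coarse}}u_{hj}\ge H(T-2)\qquad\text{whenever }\hat F_j>0. \tag{8}
$$

Its cost is $\sum_h\beta_h\phi_h(z_h)$ for a sum objective and $\max_h\phi_h(z_h)$ for makespan.

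**Lemma 7.** *For a correct guess, some admissible choice has cost at most $\mathrm{OPT}$.*

*Proof.* If $z^*_{hj}<T$, use it as a fine option. Otherwise, use the coarse option $u_{hj}:=\lfloor\beta_hz^*_{hj}/\Delta_j\rfloor\le HT$. In both cases $z_{hj}\le z^*_{hj}$, so the cost is at most $\mathrm{OPT}$.

The left side of (7) equals $n_j-F_j\ge n_j-\hat F_j$. The left side of (8) is at least

$$
\frac{F_j}{\Delta_j}-H\ge\frac{HT}{1+1/T}-H\ge H(T-2). \qquad\blacksquare
$$

For the $\ell_r$ norm, we replace each required value $\phi_h(z)$ by a rational in $[\phi_h(z),(1+1/T)\phi_h(z)]$. The other objectives are evaluated exactly.

**Lemma 8.** *For every guess, an admissible choice of minimum evaluated cost, if one exists, can be found in time $(HT)^{O(k)}|I|^{O(1)}$.*

*Proof.* Process the blocks in order, and put $\beta_{H+1}:=\beta_H$. For each $j$, the state before block $h$ records the sum of the coarse options so far, together with

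$$
c_{hj}:=\Big\lceil\frac1{\beta_h}\Big(n_j-\hat F_j-\sum_{h'<h,\ h'\text{ fine}}\beta_{h'}z_{h'j}\Big)\Big\rceil.
$$

The inner sum lies in $[0,HT\beta_h]$, so $c_{hj}$ takes at most $HT+1$ values. The coarse sum takes at most $H^2T+1$ values.

Let $f:=z_{hj}$ for a fine option and $f:=0$ for a coarse one. Because $\beta_h$ divides $\beta_{h+1}$,

$$
c_{h+1,j}=\Big\lceil\frac{(c_{hj}-f)\beta_h}{\beta_{h+1}}\Big\rceil.
$$

Thus the next state depends only on the current state and the chosen options. Condition (7) is equivalent to $c_{H+1,j}\le0$, so the final state determines admissibility.

Both ways of aggregating costs are monotone, and it suffices to keep a cheapest partial choice for each state. Each layer has $(HT)^{O(k)}$ states and transitions, and all numbers have polynomial length. ∎

### 5.4 Repair, guarantee, and running time

Take the best admissible choice over all guesses. By Lemma 7, its true cost is at most $(1+1/T)\mathrm{OPT}$.

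**Covering all jobs.** Replace each coarse count $z$ by $\lceil zT/(T-2)\rceil$. Since $z\ge T\ge4$, the new count is at most $(1+5/T)z$. By (8), the coarse counts now provide at least

$$
\frac T{T-2}\cdot H(T-2)\Delta_j=\hat F_j
$$

places for jobs of type $j$. Together with (7), this provides at least $n_j$ places.

**Removing surplus places.** For each $j$, delete the type-$j$ places of entire groups of machines while the surplus permits. Remove the remaining surplus as evenly as possible from one further group. This splits at most one group per job type and increases no cost. The result is a compressed schedule with at most $H+k$ groups.

**Approximation guarantee.** By (3), its cost is at most

$$
(1+1/T)(1+5/T)^d\,\mathrm{OPT}\le e^{6d/T}\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}.
$$

There are $O(T\log(2n))^k$ guesses, so Lemma 8 gives the claimed running time. This proves Theorem 6. ∎

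The exponent must depend on $k$ unless $\mathsf{FPT}=\mathsf W[1]$. In the unary makespan instances of Section 4.3, use the positive capacities $c_i\le P$ as speeds. The optimum is then either at most $1$ or at least $1+1/P$. An approximation scheme running in time $f(k)(|I|/\varepsilon)^{O(1)}$ would distinguish these cases.

### 5.5 Exact schedules below the thresholds

The polynomial entries of Table 1 are known. Makespan with two job types on unrelated machines is solvable in polynomial time by [17, Section 5].

With one job type, a sum objective asks to minimize $\sum_i\phi_i(z^i)$ over nonnegative integers summing to $n$. For convex $\phi_i$, the algorithm of Galil and Megiddo [6] does so with $\mathrm{poly}(m,\log n)$ comparisons of marginal costs. For the $\ell_r$ norm, each comparison asks for the sign of a sum of four $r$-th powers of rationals. This is an algebraic number of bounded degree, so its sign is computable in polynomial time, as in the one-type algorithm of [18].

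## 6 Conclusion

With binary job multiplicities, hardness begins at three job types for makespan and at two for $\ell_r$ norms and weighted completion time. The thresholds are the same on uniform and unrelated machines, so different speeds alone suffice to reach them. For every fixed number of types, all three objectives still admit an FPTAS.

We leave two questions about approximation. Do unrelated machines admit a scheme with running time $f(k,\varepsilon)|I|^{O(1)}$ for these objectives? Does Cutting Stock admit an FPTAS for fixed $k$? Our repair step does not apply to the latter, because bin capacities cannot be exceeded.

## Appendix A: Proofs of the Lemmas in Section 4.2

### A.1 Proof of Lemma 2

The two distinguished configurations have $L(z)=L_0$ and $L(z)=L_0+b$. Their values agree by the first condition in (6). Let $z$ be any other configuration.

Suppose that $z_2\le y$. Put $\tilde g(L):=g(L)+\pi L$, so that

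$$
g(L(z))+\pi z_1=\tilde g(L(z))-\pi Mz_2.
$$

By convexity and the second condition in (6), $\tilde g(L)\ge\tilde g(L_0)+\delta$ for every nonnegative integer $L\ne L_0$. Since $z\ne(a,y)$, either $L(z)\ne L_0$ or $z_2<y$. The value at $z$ therefore exceeds the value at $(a,y)$ by at least $\min\{\delta,\pi M\}=\delta$.

Suppose that $z_2\ge y+1$. Since $z\ne(0,y+1)$, we have $L(z)\ge L_0+b+1$. The secant of $g$ from $L_0$ to $L_0+b$ has slope $\pi a/b\ge\pi$. Convexity gives $g(L(z))\ge g(L_0+b)+\pi$, and the term $\pi z_1$ is nonnegative. The excess is again at least $\delta$. ∎

### A.2 Proof of Lemma 3

The reduced cost is $g(L(z))+\pi z_1$, where $g(L):=L^r-\sigma L$ and $\pi:=\sigma\rho$. The definition of $\sigma$ gives

$$
g(L_0+b)-g(L_0)=\sigma(b+\rho a)-\sigma b=\pi a.
$$

Put $S(u):=((L_0+u)^r-L_0^r)/u$. The two remaining expressions in (6) are

$$
S(1)-\sigma(1-\rho)\qquad\text{and}\qquad\sigma(1-\rho)-S(-1). \tag{9}
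$$

All implicit constants below depend only on $r$. We have $L_0=M^3b^2+a$, so $M^3\le L_0\le M^5$. For $0<|u|\le M$, Taylor's theorem gives

$$
S(u)=rL_0^{r-1}\Big(1+\frac{(r-1)u}{2L_0}+O\Big(\frac{M^2}{L_0^2}\Big)\Big).
$$

Using $b+\rho a=b(1-\rho)+\rho M$ and $\rho/(1-\rho)=(r-1)/(2M^4)$, we obtain

$$
\sigma(1-\rho)=\frac{S(b)}{1+\frac{r-1}{2M^3b}},\qquad\text{where}\qquad
\frac1{M^3b}=\frac b{L_0-a}=\frac b{L_0}+O\Big(\frac{M^2}{L_0^2}\Big).
$$

The first-order terms in this quotient cancel, leaving

$$
\sigma(1-\rho)=rL_0^{r-1}\big(1+O(M^2/L_0^2)\big).
$$

Each expression in (9) therefore equals

$$
rL_0^{r-2}\Big(\frac{r-1}2+O\Big(\frac1M\Big)\Big).
$$

For sufficiently large $M$, this is at least $(r-1)/(4L_0)\ge M^{-6}$. In particular, $\sigma\ge S(-1)\ge1$, and hence $\pi\ge\rho\ge M^{-6}$ for large $M$. Lemma 2 applies with $\delta=M^{-6}$. ∎

### A.3 Proof of Lemma 4

Since $z_1+M^2z_2=ML(z)-(M-1)z_1$, the reduced cost is

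$$
L(z)^2-(\sigma-M)L(z)+(\sigma\rho-M+1)z_1.
$$

We first show that the last coefficient equals $\pi$. Substituting $L_0=Mb^2+M^2(M-1)+a$ and $2a+1=(2Mb+1)\theta$ gives

$$
\begin{aligned}
\sigma&=2M(b^2+b\theta)+2M^2(M-1)+(M-1)+\pi\\
&=(2M^2+1)(\pi+M-1).
\end{aligned}
$$

Thus $\sigma\rho-M+1=\pi$, and also $\sigma\ge1$.

Put $g(L):=L^2-(\sigma-M)L$. As $\sigma-M=2L_0+\pi-\theta$,

$$
g(L_0+u)-g(L_0)=u^2-(\pi-\theta)u.
$$

For $u=b$, the right side is $\pi M-\pi b=\pi a$. For $u=\pm1$, we obtain

$$
g(L_0\pm1)-g(L_0)\pm\pi=1\pm\theta.
$$

Finally, $0<\theta\le(2M-1)/(2M+1)$ and $\pi\ge1/M$. Hence $1-\theta$, $1+\theta$, and $\pi$ are all at least $1/(2M)\ge M^{-6}$. Lemma 2 applies with $\delta=M^{-6}$. ∎
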